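# Failure of the law of the iterated logarithm and exact almost sure growth of sums under interlaced mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stationary $\rho^*$-mixing sequence with finite variance satisfies the central limit theorem and Donsker's theorem, however slowly its mixing coefficients decay. We show that it need not satisfy the law of the iterated logarithm, and we find the law that holds instead. The partial sums are almost surely $o(\sqrt n\,\log\log n)$, and this cannot be improved even for $\pm1$-valued sequences. If $\rho^*(n)\le e^{-\lambda(n)}$, where $\lambda$ tends to infinity regularly and $\lambda(n)=o(\log\log n)$, the exact envelope is $\sigma\sqrt n\,\log\log n/\sqrt{2\lambda(n)}$.

We also determine the order of the best constants in the Marcinkiewicz–Zygmund and Rosenthal inequalities for interlaced dependence. In $L^p$ these orders are $p$ and $p^2$.

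## 1 Introduction

Most limit theorems for mixing sequences require a rate of decay for the mixing coefficients. Interlaced mixing, also called $\rho^*$-mixing or $\tilde\rho$-mixing, is a notable exception. It asks that two sets of variables be nearly uncorrelated whenever their index sets are far apart, even if these sets alternate along the line. See [Br05] for its place among the other mixing conditions.

Much of the theory of independent sums has been extended to this class with no rate at all. Bradley [Br92] proved the central limit theorem. Bryc and Smoleński [BS93] obtained moment inequalities and the almost sure convergence of series. Peligrad and Gut [PG99] proved Marcinkiewicz–Zygmund strong laws and Baum–Katz estimates. Peligrad [Pe98] and Utev and Peligrad [UP03] established maximal inequalities and the weak invariance principle.

The Hartman–Wintner law of the iterated logarithm is missing from this list. We know of neither a proof nor a counterexample in the literature. In this paper we show that it is false: the factor $\sqrt{\log\log n}$ has to be replaced by $o(\log\log n)$. Precise statements are in Section 1.4.

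### 1.1 The setting

**Notation.** We write $[n]=\{1,\dots,n\}$ and $\mathrm{LL}(n)=\log\log\max(n,16)$. The $L^p$ norm is $\|\cdot\|_p$. The norm and scalar product of $\ell^2(\mathbb Z)$ are $|\cdot|$ and $\langle\cdot,\cdot\rangle$, and a subscript $I$ restricts them to the coordinates in $I$. The positive constants $c,C$ may change from line to line.

For a sequence $X=(X_k)$, set
$$\rho^*(n)=\sup|\mathrm{Corr}(f,g)|.$$
The supremum is over finite index sets $I,J$ at distance at least $n$, and over square integrable functions $f$ of $(X_k)_{k\in I}$ and $g$ of $(X_k)_{k\in J}$. The sequence is *$\rho^*$-mixing* if $\rho^*(n)\to0$. We put $S_n=X_1+\dots+X_n$.

We use two known results about these coefficients.

* By [UP03, Theorem 2.1], if the $X_k$ are centered, $\rho^*(N)\le r<1$ and $q\ge2$, then
$$\mathbb E\max_{k\le n}|S_k|^q\le D(q,N,r)\Big(\sum_{k\le n}\mathbb E|X_k|^q+\Big(\sum_{k\le n}\mathbb EX_k^2\Big)^{q/2}\Big).\tag{1}$$
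We need this only for $q=2$ and $q=4$.
* By [Br92], a stationary, square integrable, $\rho^*$-mixing sequence has a continuous spectral density. In particular $\sigma^2=\lim_n\mathrm{Var}(S_n)/n$ exists and is finite.

### 1.2 Goal of the paper

We look for the smallest deterministic envelope that contains $S_n$ for all large $n$, almost surely. We do this for the whole class of $\rho^*$-mixing sequences, and also for the subclasses defined by a slow mixing rate.

### 1.3 Our assumptions

We call a real sequence $(X_k)_{k\in\mathbb Z}$ *standard* if it is strictly stationary, $\mathbb EX_0=0$ and $\mathbb EX_0^2<\infty$.

We call a nondecreasing function $\lambda:\mathbb N\to(0,\infty)$ *admissible* if
$$\lambda(n)\to\infty,\qquad \lambda(n)=o(\mathrm{LL}(n)),\qquad \lambda(n^2)/\lambda(n)\to1 .$$
Examples are $\mathrm{LL}(n)^\gamma$ with $0<\gamma<1$ and, for large $n$, $\mathrm{LL}(n)/\log\mathrm{LL}(n)$. For admissible $\lambda$ we set
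$$a_n=\frac{\sqrt n\;\mathrm{LL}(n)}{\sqrt{2\lambda(n)}} .$$
Then $a_n=o(\sqrt n\,\mathrm{LL}(n))$, while $a_n/\sqrt{n\,\mathrm{LL}(n)}\to\infty$.

**Remark 1.1.** If $\mu(n)\to\infty$, there is an admissible $\lambda$ with $\lambda(n)\le\mu(n)$ for large $n$. Choose an increasing sequence $N_k$ such that $N_{k+1}\ge N_k^2$, and such that $\mu(n)\ge k$ and $\mathrm{LL}(n)\ge k^2$ for all $n\ge N_k$. Put $\lambda=k$ on $[N_k,N_{k+1})$ and $\lambda=1$ below $N_1$. Then $\lambda(n^2)\le\lambda(n)+1$.

### 1.4 Main results

#### 1.4.1 Almost sure growth of the partial sums

**Theorem 1.2** (No mixing rate).

(a) *Every standard $\rho^*$-mixing sequence satisfies $S_n=o(\sqrt n\,\log\log n)$ a.s.*

(b) *Let $0<b_n=o(\log\log n)$ and $\rho_0\in(0,1)$. There is a standard $\rho^*$-mixing sequence with values in $\{-1,1\}$, with $\rho^*(1)\le\rho_0$ and $\sigma>0$, such that*
$$\limsup_{n\to\infty}\frac{S_n}{\sqrt n\,b_n}=\infty\quad\text{a.s.}$$

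With $b_n=\sqrt{\mathrm{LL}(n)}$, part (b) shows that even the bounded law of the iterated logarithm fails. Hence Strassen's strong invariance principle fails too, although Donsker's theorem holds.

**Theorem 1.3** (Exact envelope). *Let $\lambda$ be admissible and $\rho_0\in(0,1)$.*

(a) *If $X$ is standard and $\rho^*(n)\le e^{-\lambda(n)}$ for large $n$, then*
$$\limsup_{n\to\infty}|S_n|/a_n\le\sigma\quad\text{a.s.}$$

(b) *There is a standard sequence with $\sigma=1$ and $\rho^*(n)\le\min(\rho_0,e^{-\lambda(n)})$ for all $n$, such that*
$$\limsup_{n\to\infty}S_n/a_n=1\quad\text{a.s.}$$

(c) *There is a standard $\{-1,1\}$-valued sequence with $\sigma>0$ and the same bound on $\rho^*$, such that $\limsup_n S_n/a_n>0$ a.s.*

Theorem 1.2 follows from Theorem 1.3 and Remark 1.1. For part (a), take $\mu(n)=\log(1/\rho^*(n))$. For part (b), take $\mu(n)=\mathrm{LL}(n)/b_n$, which gives $a_n/(\sqrt n\,b_n)\to\infty$.

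#### 1.4.2 Relation to earlier work, and moment inequalities with constants of optimal order

Shao [Sh93] proved an almost sure invariance principle, and with it the law of the iterated logarithm, when the ordinary $\rho$-mixing coefficients are $O((\log n)^{-r})$ for some $r>1$. This covers $\rho^*$-mixing at such rates. Our results concern slower rates, of the form $(\log n)^{-o(1)}$. Without a rate, inequality (1) with large fixed $q$ leads only to bounds of the form $\sqrt n(\log n)^\varepsilon$.

Counterexamples are known for the much weaker strong mixing condition, see [Ri95]. The Chover-type law of [Ca06] for $\rho^*$-mixing sequences concerns stable domains of attraction. Bernstein inequalities such as that of [MPR09] require a fast mixing rate.

To reach the scale $\log\log n$ we need to know how the constant in (1) grows with $q$. Call a finite family $\xi_1,\dots,\xi_n$ of centered, square integrable variables *$\rho$-interlaced* if its coefficient $\rho^*(1)$ is at most $\rho$. No stationarity is assumed. Put
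$$M=\max_{k\le n}\Big|\sum_{i\le k}\xi_i\Big|,\qquad Q=\Big(\sum_i\xi_i^2\Big)^{1/2},\qquad B=\|Q\|_2,\qquad \xi^*=\max_i|\xi_i| .$$

**Theorem 1.4.** *Let $0<\rho\le r<1$ and $\kappa=\sqrt p+p/\sqrt{\log(1/\rho)}$. Every $\rho$-interlaced family satisfies*
$$\|M\|_p\le C_r\,\kappa\,\|Q\|_p\qquad(p\ge2),\tag{2}$$
$$\|M\|_p\le C_r\big(\kappa B+\kappa^2\|\xi^*\|_p\big)\qquad(p\ge4),\tag{3}$$
*where $C_r$ depends only on $r$.*

If $|\xi_i|\le b$, then (3) and Markov's inequality give the Bernstein-type bound
$$\mathbb P(M>x)\le C\exp\big(-c_r\min\{x/B,\sqrt{x/b}\}\big).$$
Example 1.5 shows that, for each fixed $\rho>0$, the orders $p$ and $p^2$ are optimal. For independent variables, the Marcinkiewicz–Zygmund constant has order $\sqrt p$, and the Rosenthal constant has order $p/\log p$ [JSZ85].

Several of our tools have known origins. Splitting the index set at random goes back to [Br92] and [BS93]. We use the resulting exchangeable pair much as a Poincaré inequality is used to prove exponential integrability [BL97]; see also [Ch07]. The almost sure upper bound uses Bernstein's big and small blocks, and a truncation in the style of de Acosta [dA83]. The counterexample rests on the principle that a Poincaré inequality for a signal bounds its maximal correlation with a Gaussian observation of it [KO25]. We need a discrete, bilinear version of this principle with an exponentially small constant, and we prove it in Section 3.

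### 1.5 An example

The following example shows the mechanism at a single scale. A hidden drift with exponential tails creates little maximal correlation, but it dominates the tails of the sum.

**Example 1.5.** Let $W$ be a standard exponential variable, and fix $b>0$ and an angle $\phi$. Given $W$, let $Y_1,\dots,Y_n$ be independent Bernoulli variables with parameter $q(W)=\sin^2(\phi+bW/\sqrt n)$. Put $\xi_i=Y_i-\mathbb EY_i$.

The Fisher information of the sample about $W$ is $4b^2$. So for any function $f$ of the sample, $F(W)=\mathbb E[f\mid W]$ satisfies $F'(W)^2\le4b^2\,\mathrm{Var}(f\mid W)$ a.s. The exponential law has Poincaré constant $4$ [BL97], whence $\mathrm{Var}\,F(W)\le16b^2\,\mathrm{Var}f$. Disjoint subfamilies are independent given $W$. Therefore the family is $16b^2$-interlaced, and $b$ may be as small as we wish.

* For $\phi=\pi/4$ we have $Q\le\sqrt n$, and $\sqrt n\,(q(W)-\frac12)\to bW$ in $L^p$. By conditional Jensen,
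$$\liminf_n\|M\|_p/\|Q\|_p\ge b\|W-1\|_p\ge cbp .$$
Since $B\le\sqrt n$ and $\xi^*\le1$, the coefficient of $B$ in (3) must also have order $p$.
* For $\phi=0$ we have $\xi^*\le1$ and $\sum_i\mathbb E|\xi_i|^p\le B^2\le2b^2$, while $nq(W)\to b^2W^2$ in $L^p$. Hence
$$\liminf_n\|M\|_p\ge b^2\|W^2-2\|_p\ge cb^2p^2 .$$

### 1.6 Open problems

* Suppose that $\rho^*(n)$ decreases to a limit in $(0,1)$. What is the largest possible value of $\limsup|S_n|/(\sqrt n\,\log\log n)$, given the spectral density?
* Which sets of functions occur as almost sure cluster sets of $t\mapsto S_{\lfloor nt\rfloor}/a_n$?
* What is the analogue of Theorem 1.2 for sums of a random field over rectangles of arbitrary shape?

## 2 Proof of the upper bounds

We first deduce Theorem 1.3(a) from Theorem 1.4 and the proposition below. These two results are proved afterwards.

For a $\rho$-interlaced family and $I\subset[n]$, let
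$$M_I=\max_{k\le n}\Big|\sum_{i\in I,\,i\le k}\xi_i\Big| .$$
We call a pair $(m,\delta)$ of nonnegative numbers a *threshold* for the family if $\mathbb P(2M_I>m)\le\delta$ for every $I$.

**Proposition 2.1.** *Consider a $\rho$-interlaced family with threshold $(m,\delta)$. Let $t>0$ satisfy $(\rho+2\delta)e^{4t+t^2/2}\le\frac12$. Then, for all $v>0$ and $x\ge0$,*
$$\mathbb P\big(M>m+v(2+x)\big)\le4e^{-tx}+2\,\mathbb P(Q>v).$$

*Proof of Theorem 1.3(a).* Fix $\varepsilon\in(0,1)$. Constants may depend on $\varepsilon$, on $\lambda$ and on the law of $X$. We work along $n=n_j=\lfloor(1+\varepsilon)^j\rfloor$ for large $j$, and put
$$\ell=\lfloor n^{1/2}\rfloor,\qquad g=\lfloor n^{1/4}\rfloor,\qquad \Lambda=\lambda(g),\qquad \tau=\tau_j=n/a_n .$$
Admissibility gives $\Lambda\sim\lambda(n)$, $\tau\le\sqrt n=o(a_n)$, and $\tau_{j+1}/\tau_j\to\sqrt{1+\varepsilon}$. Define
$$\omega_j=\ell\tau^{-2}+\tau^{-2}\,\mathbb E[X_0^4;|X_0|\le\tau]+\tau\,\mathbb E[|X_0|;|X_0|>\tau].$$
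As $\tau_j$ grows geometrically, we have $\sum_{\tau_j\ge x}\tau_j^{-2}\le Cx^{-2}$ and $\sum_{\tau_j<x}\tau_j\le Cx$. Since $\mathbb EX_0^2<\infty$, it follows that $\sum_j\omega_j<\infty$.

*Blocks and truncation.* Cover $[n]$ by $\lceil n/(\ell+g)\rceil$ big blocks of length $\ell$, alternating with as many small blocks of length $g$. For a block $b$, let $V_b$ be the sum of $X$ over $b$. Let $T_b$ be the largest absolute value of a sum over an initial segment of $b$.

The function $\Psi(x)=\min(x,x^4)$ satisfies $\Psi(x+y)\le16(x^4+y)$ for $x,y\ge0$. Split $X_k$ into the centered versions of $X_k\mathbf 1_{|X_k|\le\tau}$ and $X_k\mathbf 1_{|X_k|>\tau}$. Apply (1) with $q=4$ to the first part, and the triangle inequality to the second. This gives
$$\sum_b\mathbb E\,\Psi(T_b/\tau)\le Cn\tau^{-2}\omega_j .\tag{4}$$

Put $\xi_b=V_b\mathbf 1_{|V_b|\le\tau}-\mathbb E[V_b;|V_b|\le\tau]$. Let $M^{\rm big}$ and $M^{\rm small}$ be the maximal partial sums of the $\xi_b$ over the big and the small blocks. Then
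$$\max_{k\le n}|S_k|\le M^{\rm big}+M^{\rm small}+\tau+\Delta_j,\qquad \Delta_j=\sum_b\big(|V_b-\xi_b|+T_b\mathbf 1_{T_b>\tau}\big).$$
Since $\mathbb EV_b=0$, estimate (4) gives
$$\mathbb E\Delta_j\le3\tau\sum_b\mathbb E\Psi(T_b/\tau)\le Ca_n\omega_j .$$
Hence $\Delta_j=o(a_n)$ a.s.

*The two families of blocks.* Consider either the big blocks, with $s=\sigma$, or the small blocks, with $s=0$. Blocks of the same kind are at distance at least $g$, so the family $(\xi_b)$ is $e^{-\Lambda}$-interlaced. Also $\xi^*\le2\tau$ and $B^2\le(s^2+o(1))n$.

Let $v=(s+\varepsilon)\sqrt n$. Apply Chebyshev's inequality, then (1) with $q=2$ to the centered squares, and then (4):
$$\mathbb P(Q>v)\le Cn^{-2}\sum_b\mathbb E\xi_b^4\le Cn^{-1}\tau^2\omega_j\le C\omega_j .$$

Inequality (3) with $p=\Lambda$ applies to every subfamily. With Markov's inequality it gives a threshold $(m,e^{-\Lambda})$ where
$$m=C\big(\sqrt{\Lambda n}+\Lambda\tau\big)=o(a_n).$$
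The last step uses $\lambda=o(\mathrm{LL})$.

For large $j$, Proposition 2.1 applies with $t=(1-\varepsilon)\sqrt{2\Lambda}$. Take $x=(1+\varepsilon)\mathrm{LL}(n)/t$. The resulting bound $4(\log n)^{-1-\varepsilon}+C\omega_j$ is summable in $j$. By Borel–Cantelli, applied to both families,
$$\limsup_j\frac{\max_{k\le n_j}|S_k|}{a_{n_j}}\le(\sigma+2\varepsilon)\frac{1+\varepsilon}{1-\varepsilon}\quad\text{a.s.}$$
For $n_{j-1}<k\le n_j$ we have $a_{n_j}\le(\sqrt{1+\varepsilon}+o(1))\,a_k$. Letting $\varepsilon\to0$ finishes the proof. ∎

We turn to the inequalities. Fix a $\rho$-interlaced family. Let $\epsilon_1,\dots,\epsilon_n$ be independent fair signs, independent of the family, and write $\mathbb E_\epsilon$ for expectation over the signs. Put $\mathbf I=\{i:\epsilon_i=1\}$ and
$$Y=2M_{\mathbf I},\qquad Y'=2M_{[n]\setminus\mathbf I},\qquad R=\max_{k\le n}\Big|\sum_{i\le k}\epsilon_i\xi_i\Big| .$$
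Since $2\cdot\mathbf 1_{i\in\mathbf I}=1+\epsilon_i$, we have
$$|Y-M|\le R,\qquad|Y'-M|\le R.\tag{5}$$
Changing $\epsilon_i$ changes $R$ by at most $2|\xi_i|$. Doob's inequality and the bounded differences inequality [Mc89] therefore give, for $t\ge0$ and $p\ge2$,
$$\mathbb E_\epsilon R\le2Q,\qquad\mathbb E_\epsilon e^{tR}\le e^{2tQ+t^2Q^2/2},\qquad(\mathbb E_\epsilon R^p)^{1/p}\le C\sqrt p\,Q .\tag{6}$$
Thus $Y$ and $Y'$ are close to each other. The next lemma says that they are nevertheless seldom large together.

**Lemma 2.2.** *Let $(m,\delta)$ be a threshold. If $f\ge0$ is nondecreasing and $\mathbb Ef(Y)^2<\infty$, then*
$$\mathbb E[f(Y)f(Y')]\le(\rho+2\delta)\,\mathbb Ef(Y)^2+2f(m)^2 .$$

*Proof.* Fix $I$, and let $U=f(2M_I)$ and $U'=f(2M_{[n]\setminus I})$. These are functions of disjoint subfamilies, so
$$\mathbb E[UU']\le\rho\|U\|_2\|U'\|_2+\mathbb EU\,\mathbb EU'\le\tfrac12\big(\rho\,\mathbb EU^2+(\mathbb EU)^2\big)+\tfrac12\big(\rho\,\mathbb EU'^2+(\mathbb EU')^2\big).$$
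By Cauchy–Schwarz, $\mathbb EU\le f(m)+\sqrt\delta\,\|U\|_2$. Hence $(\mathbb EU)^2\le2f(m)^2+2\delta\,\mathbb EU^2$, and likewise for $U'$. Now average over $I$. ∎

*Proof of Proposition 2.1.* By scaling we may take $v=1$. Put $\rho'=\rho+2\delta$ and
$$w(y)=\min\{1,e^{t(y-m-2-x)}\},\qquad \mathcal J=\mathbb E[w(M);Q\le1],\qquad\eta=\mathbb P(Q>1).$$
The function $\log w$ is $t$-Lipschitz. By (5), (6) and Jensen's inequality,
$$\mathbb E\sqrt{w(Y)w(Y')}\ge e^{-2t}\mathcal J,\qquad\mathbb Ew(Y)\le e^{2t+t^2/2}\mathcal J+\eta .$$
Lemma 2.2 with $f=\sqrt w$ gives
$$\mathcal J\le\rho'e^{4t+t^2/2}\mathcal J+\rho'e^{2t}\eta+2e^{2t}w(m)\le\tfrac12\mathcal J+\tfrac12\eta+2e^{-tx}.$$
Thus $\mathcal J\le\eta+4e^{-tx}$. Finally, $\mathbb P(M>m+2+x)\le\mathcal J+\eta$. ∎

The same argument with powers in place of exponentials bounds the moments.

**Lemma 2.3.** *Let $(m,\delta)$ be a threshold, and let $t>0$ satisfy $(\rho+2\delta)e^{6t+t^2/2}\le\gamma<1$. Then, for $p\ge2$,*
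$$\|M\|_p\le m+C(1-\gamma)^{-1/2}\big(p/t+\sqrt p\big)\|Q\|_p .$$

*Proof.* We may assume $\|Q\|_p<\infty$, so that all the moments below are finite. We may also assume $t\le p/4$, since otherwise we can replace $t$ by $p/4$. Put $\rho'=\rho+2\delta$ and
$$K=p/t\ge4,\qquad W=(M-m)_+,\qquad f(y)=(y-m)_+^{p/2}.$$
On the event $\{W>KQ\}$, (5) and (6) give
$$\mathbb E_\epsilon[f(Y)f(Y')]\ge\mathbb E_\epsilon(W-R)_+^p\ge W^p(1-2/K)^p\ge e^{-4t}W^p$$
and
$$\mathbb E_\epsilon f(Y)^2\le W^p\,\mathbb E_\epsilon e^{pR/W}\le e^{2t+t^2/2}W^p .$$
On the complementary event, $\mathbb E_\epsilon f(Y)^2\le((K+C\sqrt p)Q)^p$.

Let $\mathcal J=\mathbb E[W^p;W>KQ]$ and $A=(K+C\sqrt p)\|Q\|_p$. As $f(m)=0$, Lemma 2.2 yields
$$e^{-4t}\mathcal J\le\rho'\big(e^{2t+t^2/2}\mathcal J+A^p\big).$$
Hence $\mathcal J\le\gamma(\mathcal J+A^p)$, and so $\mathbb EW^p\le\mathcal J+A^p\le A^p/(1-\gamma)$. ∎

*Proof of Theorem 1.4.* Normalize so that $\|Q\|_p=1$. Put $\Lambda=\log(1/\rho)$ and $\nu(q)=\max_I\|M_I\|_q$ for $2\le q\le p$. Every subfamily is $\rho$-interlaced and has a smaller square function, so Lemma 2.3 applies to all $M_I$ at once.

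By (1), $\nu(2)\le C_r$. Chebyshev's inequality then gives a threshold with $\delta=(1-r)/4$ and $m\le C_r$. Apply Lemma 2.3 with $\gamma=(3+r)/4$ and a small $t=t(r)$. We obtain
$$\nu(q)\le C_r\,q\qquad(2\le q\le p).\tag{7}$$
This proves (2) when $\Lambda<200$.

Now let $200\le u\le\min(q,\Lambda)$. By Markov's inequality, $(2e\nu(u),e^{-u})$ is a threshold. Since $3e^{-u/2+6\sqrt u}\le\frac12$, Lemma 2.3 applies with $t=\sqrt u$ and gives
$$\nu(q)\le2e\,\nu(u)+C\big(q/\sqrt u+\sqrt q\big).\tag{8}$$
For $144\cdot200\le q\le\min(p,\Lambda)$, take $u=q/144$. As $2e/12<\frac12$,
$$\frac{\nu(q)}{\sqrt q}\le\frac12\,\frac{\nu(u)}{\sqrt u}+C .$$
Iterate this until the exponent falls below $144\cdot200$, and then use (7). The result is $\nu(q)\le C_r\sqrt q$ for $2\le q\le\min(p,\Lambda)$. This proves (2) when $p\le\Lambda$. When $p>\Lambda\ge200$, apply (8) once more with $q=p$ and $u=\Lambda$.

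For (3) we drop the normalization and assume $\|\xi^*\|_p<\infty$. Apply (2) with exponent $p/2$ to the family $\xi_i^2-\mathbb E\xi_i^2$. Its square function is at most $\xi^*Q+\|\xi^*\|_2B$, so
$$\|Q\|_p^2\le B^2+C_r\kappa\,\|\xi^*\|_p\|Q\|_p .$$
Hence $\|Q\|_p\le B+C_r\kappa\|\xi^*\|_p$. Inserting this in (2) gives (3). ∎

## 3 Proof of the lower bounds

Our sequence is white noise plus a hidden drift. The drift is a sum of rare bumps on many scales, and the height of a bump has a geometric tail.

**Shapes.** Let $g_j=4+\lfloor\log j\rfloor$, $n_1=1$ and $L_j=n_{j+1}=g_jn_j$. Note that $\mathrm{LL}(n_j)\sim\log j$. With $\gamma_j=\sqrt{(1-1/g_j)/n_j}$, define
$$\psi_{j,u}=\gamma_j\,\mathbf 1_{[u,\,u+n_j)}-\frac{\gamma_j}{g_j-1}\,\mathbf 1_{[u+n_j,\,u+L_j)},\qquad u\in\mathbb Z .$$
This is a unit vector of $\ell^2(\mathbb Z)$ whose entries sum to zero. We call $j$ its *level*.

**Heights.** Let $s_j\ge2$ be parameters, and put $r_j=e^{-s_j^2}$. Take independent *marks* $H_{j,u}\in\{0,1,2,\dots\}$ with
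$$\mathbb P(H_{j,u}=k)=\mathbb P(H_{j,u}=0)\,r_j^k/L_j\qquad(k\ge1).$$
The odds that a mark is nonzero are
$$\pi_j=\frac{\mathbb P(H_{j,u}\ge1)}{\mathbb P(H_{j,u}=0)}\le\frac{2r_j}{L_j}.$$
As in Matérn's hard-core thinning, we keep only the isolated marks:
$$A_{j,u}=H_{j,u}\,\mathbf 1\{H_{j,v}=0\text{ whenever }0<|v-u|<L_j\}.$$
The retained bumps of a given level then have disjoint supports.

**The sequence.** Let $(Z_k)$ be independent standard Gaussian variables, independent of the marks. Put
$$\theta^j=s_j\sum_uA_{j,u}\psi_{j,u},\qquad X=Z+\sum_{j\ge1}\theta^j .$$
We have $\mathbb E\theta^j_k=0$. Since the supports are disjoint,
$$\mathbb E(\theta_k^j)^2=s_j^2\,\mathbb EA_{j,0}^2\le Cs_j^2r_j/L_j\le C/L_j .\tag{9}$$
As $L_j\ge4^j$, the series defining $X_k$ converges a.s. and in $L^2$. Thus $X$ is standard.

The following estimate is the main point. Its proof occupies the second half of the section.

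**Proposition 3.1.** *There is an absolute constant $C_0$ such that, for all $n\ge1$,*
$$\rho^*(n)\le C_0\sup\{s_j^4e^{-s_j^2/2}:3L_j>n\}.$$
*The same bound holds if any set of levels is omitted from $X$.*

*Proof of Theorem 1.3(b) and (c).* Let $s_j$ be the smallest $s\ge2$ such that
$$C_0s^4e^{-s^2/2}\le\min(\rho_0,e^{-\lambda(3L_j)}).$$
Proposition 3.1 gives $\rho^*(n)\le\min(\rho_0,e^{-\lambda(n)})$. Since $3L_j\le n_j^2$ for large $j$, admissibility gives
$$s_j^2\sim2\lambda(n_j)=o(\log j),\qquad a_{n_j}\sim\sqrt{n_j}\,(\log j)/s_j .$$

*The variance.* Let $v=\mathbf 1_{[n]}$. A bump contributes to $\langle\theta^j,v\rangle$ only if it straddles an end of $[n]$, so at most two retained bumps contribute. Therefore
$$\mathbb E\langle\theta^j,v\rangle^2\le Cs_j^2r_j\,L_j^{-1}\sum_u\langle\psi_{j,u},v\rangle^2 .$$
For fixed $j$ this is bounded in $n$. By Proposition A.1, its sum over $j>j_0$ is at most $Cn\sup_{j>j_0}s_j^2r_j$. The levels are independent and $s_j^2r_j\to0$. Hence $\mathrm{Var}\,S_n=n+o(n)$, that is, $\sigma=1$.

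*Large bumps.* Fix $\varepsilon\in(0,\frac14)$, and put
$$k_j=\lceil(1-\varepsilon)(\log j)/s_j^2\rceil,\qquad N_j=\lfloor(1-\varepsilon)n_j\rfloor,\qquad h_j=s_jk_j\gamma_j .$$
Let $E_j$ be the event that $H_{j,u}=k_j$ for some $u\in(-\varepsilon n_j,0]$, and that all other marks of level $j$ in $[-2L_j,2L_j]$ vanish. Then
$$\mathbb P(E_j)\ge c\,\varepsilon n_j\,r_j^{k_j}/L_j\ge c\,\varepsilon\,g_j^{-1}e^{-s_j^2}j^{-(1-\varepsilon)}=j^{-1+\varepsilon-o(1)} .$$
So the $E_j$ are independent and $\sum_j\mathbb P(E_j)=\infty$. On $E_j$ we have $\theta^j_k=h_j$ for all $k\in[N_j]$. Moreover,
$$N_jh_j\sim(1-\varepsilon)^2a_{n_j},\qquad a_{N_j}\le(1+o(1))\,a_{n_j}.\tag{10}$$

We shall use the following fact twice.

> (∗) If $E_j'$ is independent of $E_j$ for each $j$, and $\mathbb P(E_j')\to1$, then $E_j\cap E_j'$ occurs infinitely often a.s.

To see this, put $G_j=E_j\cap E_j'$. Then $\mathbb P(G_j)\sim\mathbb P(E_j)$, and $\mathbb P(G_j\cap G_l)\le\mathbb P(E_j)\mathbb P(E_l)$ for $j\ne l$. The Kochen–Stone lemma [KS64] gives
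$$\mathbb P(G_j\text{ i.o.})\ge\limsup_N\frac{\big(\sum_{j\le N}\mathbb P(G_j)\big)^2}{\sum_{j,l\le N}\mathbb P(G_j\cap G_l)}\ge1 .$$

*Part (b).* The sequence $X^{(j)}=X-\theta^j$ is independent of $E_j$. Its sum over $[N_j]$ is centered, with variance $O(n_j)=o(a_{n_j}^2)$. Apply (∗) to the events that this sum is at least $-\varepsilon a_{n_j}$. By (10),
$$\limsup_nS_n/a_n\ge(1-\varepsilon)^2-\varepsilon\quad\text{a.s.}$$
Let $\varepsilon\to0$. The reverse inequality is part (a).

*Part (c).* The law of $X_0$ has a positive density. Let $z$ be its median, and put $\tilde X_k=\mathrm{sign}(X_k-z)$. This sequence is standard, and its coefficients $\rho^*$ are at most those of $X$.

If $U,U'$ are its sums over complementary subsets of $[n]$, then
$$\mathbb E(U+U')^2\ge\frac{1-\rho_0}{1+\rho_0}\,\mathbb E(U-U')^2 .$$
The average of $\mathbb E(U-U')^2$ over all subsets is $n$. Hence $\tilde X$ has positive asymptotic variance.

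On $E_j$, the sum of $\tilde X$ over $[N_j]$ equals
$$U_j=\sum_{k=1}^{N_j}\mathrm{sign}(X_k^{(j)}+h_j-z),$$
and $U_j$ is independent of $E_j$. By Proposition 3.1 for $X^{(j)}$ and by (1), $\mathrm{Var}\,U_j=O(n_j)$.

To estimate the mean, let $\chi_j(h)=\mathbb E\,\mathrm{sign}(X_0^{(j)}+h-z)$. With $\varphi$ the standard Gaussian density,
$$\chi_j'(h)=2\,\mathbb E\varphi(X_0^{(j)}-Z_0+h-z).$$
Thus $0\le\chi_j'\le1$. The variables $X^{(j)}_0-Z_0$ are bounded in $L^2$, so $\chi_j'\ge c$ on $[0,1]$, uniformly in $j$. Also $\mathbb E\chi_j(\theta_0^j)=0$, so (9) gives $|\chi_j(0)|\le Cn_j^{-1/2}$. Since $h_j\to0$, for large $j$ we get
$$\mathbb EU_j\ge N_j\big(ch_j-Cn_j^{-1/2}\big)\ge c'a_{n_j}.$$
By Chebyshev's inequality, (∗) applies to $E_j'=\{U_j\ge c'a_{n_j}/2\}$. This proves (c). ∎

It remains to prove Proposition 3.1. We begin with two reductions.

Fix finite sets $I,J$ at distance at least $n$, and bounded measurable functions $f$ on $\mathbb R^I$ and $g$ on $\mathbb R^J$. If we keep only the first $N$ levels and let $N\to\infty$, the law of $X$ on $I\cup J$ converges in total variation, because of the Gaussian noise. So we may assume that only finitely many levels are present.

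Call a level $j$ *near* if $3L_j\le n$, and *far* otherwise. Let $\zeta$ be the sum of $Z$ and the near levels, and let $\theta$ be the sum of the far levels. The value $\theta^j_k$ depends only on marks in $(k-2L_j,k+L_j)$. Hence $\zeta|_I$ and $\zeta|_J$ are independent. Put
$$F(h)=\mathbb Ef((\zeta+h)|_I),\qquad G(h)=\mathbb Eg((\zeta+h)|_J).$$
Writing $f,g$ also for $f(X|_I),g(X|_J)$, we obtain
$$\mathrm{Cov}(f,g)=\mathrm{Cov}(F(\theta),G(\theta)).\tag{11}$$

From now on $i=(j,u)$ ranges over pairs with $j$ far, and $H$ denotes the family of far marks. We write $s_i,r_i,L_i$ for $s_j,r_j,L_j$, and we set
$$\alpha_i=|\psi_i|_I^2,\qquad\beta_i=|\psi_i|_J^2,\qquad c_i=\mathbf 1_{A_i\ge1}+1/L_i .$$
Since $I$ and $J$ are disjoint, $\alpha_i+\beta_i\le1$. This inequality is the source of the sharp exponent.

The first lemma bounds the total effect of raising each bump by one step.

**Lemma 3.2.** *Almost surely,*
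$$\sum_ic_i\,s_i^{-4}e^{-\alpha_is_i^2}\big(F(\theta+s_i\psi_i)-F(\theta)\big)^2\le C\,\mathrm{Var}(f\mid H).$$

*Proof.* Condition on $H$. Only the finitely many $i$ with $\alpha_i>0$ contribute. By the Gaussian change of measure formula,
$$F(\theta+s_i\psi_i)-F(\theta)=\mathbb E[f\,\ell_i\mid H],\qquad\ell_i=e^{s_i\langle\psi_i,Z\rangle_I-\alpha_is_i^2/2}-1 .$$
The $\ell_i$ are centered, and $\mathbb E[\ell_i\ell_{i'}]=e^{s_is_{i'}\langle\psi_i,\psi_{i'}\rangle_I}-1$. Put $w_i=s_i^{-2}e^{-\alpha_is_i^2/2}$. It suffices to bound the operator norm of the Gram matrix of the variables $\sqrt{c_i}\,w_i\ell_i$.

Expanding the exponential, this matrix equals $\sum_{k\ge1}\Gamma\circ K_k$. Here $\circ$ is the entrywise product, and
$$\Gamma(i,i')=\sqrt{c_ic_{i'}}\,\langle\psi_i,\psi_{i'}\rangle_I,\qquad K_k(i,i')=w_iw_{i'}(s_is_{i'})^k\,\frac{\langle\psi_i,\psi_{i'}\rangle_I^{\,k-1}}{k!}.$$
By Proposition A.1, $\|\Gamma\|\le22$. By the Schur product theorem, the matrices $K_k$, $\Gamma\circ K_k$ and $(22\,\mathrm{Id}-\Gamma)\circ K_k$ are positive semidefinite. Therefore $\|\Gamma\circ K_k\|\le22\max_iK_k(i,i)$.

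With $x=\alpha_is_i^2$,
$$k^2K_k(i,i)=s_i^{-2}\,k\,\frac{e^{-x}x^{k-1}}{(k-1)!}\le s_i^{-2}(1+x)\le2,$$
because the terms $ke^{-x}x^{k-1}/(k-1)!$ sum over $k$ to $1+x$. The Gram matrix thus has norm at most $44\sum_kk^{-2}$. ∎

Next we bound the effect of removing a whole bump. Put
$$D_i(H)=F(\theta)-F(\theta-s_iA_i\psi_i),\qquad d_i(F)=\|D_i(H)\|_2 .$$

**Lemma 3.3.** *We have* $\ \sum_is_i^{-4}e^{(1-\alpha_i)s_i^2}\,d_i(F)^2\le C\,\mathrm{Var}f$.

*Proof.* Fix $i=(j,u)$ and condition on all marks other than $H_i$. If $H_{j,v}\ne0$ for some $v$ with $0<|v-u|<L_j$, then $D_i=0$. Otherwise $A_i=H_i$ and $\theta=\theta'+s_iH_i\psi_i$, where $\theta'$ does not depend on $H_i$.

In the second case, put $y_k=F(\theta'+ks_i\psi_i)$ and $p_k=\mathbb P(H_i=k)$. Cauchy–Schwarz and $r_i\le\frac14$ give the Hardy inequality
$$\sum_{k\ge1}p_k(y_k-y_0)^2\le\sum_{k\ge1}p_k\sum_{l=1}^k2^{k-l+1}(y_l-y_{l-1})^2\le4\sum_{l\ge1}p_l(y_l-y_{l-1})^2 .$$
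Now $p_1=r_ip_0/L_i$, and $p_l=r_ip_{l-1}$ for $l\ge2$. Consequently
$$d_i(F)^2\le4r_i\,\mathbb E\big[c_i\big(F(\theta+s_i\psi_i)-F(\theta)\big)^2\big].$$
Since $r_i=e^{-s_i^2}$, the claim follows from Lemma 3.2. ∎

Finally we control the interaction caused by the thinning. Let $H^{i\to0}$ be $H$ with the mark $i$ set to zero, and put
$$\nabla_iF=F(\theta(H))-F(\theta(H^{i\to0})),\qquad e_i(F)^2=\mathbb E[(\nabla_iF)^2;\,H_i\ge1,\ A_i=0].$$
Deleting an isolated mark removes its bump and changes nothing else. Hence
$$\|\nabla_iF\|_2^2=d_i(F)^2+e_i(F)^2 .\tag{12}$$

**Lemma 3.4.** *For each far level $j$,* $\ \sum_ue_{j,u}(F)^2\le Cr_j\sum_ud_{j,u}(F)^2$.

*Proof.* We omit $j$ from the notation. Let $\mathcal N_u=\{v:0<|v-u|<L\}$. Let $\theta^{[u]}$ be $\theta$ with the retained bumps of this level indexed by $\mathcal N_u$ removed. There are at most two such bumps.

If $H_u\ge1$ and $A_u=0$, the only effect of the mark $u$ is to suppress its neighbours. In other words, $\theta(H)=\theta^{[u]}(H^{u\to0})$. Since the odds of $H_u\ge1$ are $\pi$,
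$$e_u(F)^2\le\pi\,\mathbb E\big(F(\theta)-F(\theta^{[u]})\big)^2 .$$
If one bump $v$ is removed, the last difference is $D_v(H)$. If two bumps $v,w$ are removed, it is $D_v(H)+D_w(H^{v\to0})$, because $v$ is isolated. In all cases its square is at most
$$2\sum_{v\in\mathcal N_u}D_v(H)^2+2\sum_{v,w\in\mathcal N_u,\ v\ne w}\mathbf 1_{H_v\ge1}\,D_w(H^{v\to0})^2 .$$
Each term of the double sum has expectation at most $\pi\,d_w(F)^2$. Therefore
$$e_u(F)^2\le\pi(2+4L\pi)\sum_{v\in\mathcal N_u}d_v(F)^2 .$$
Sum over $u$ and use $L\pi\le2r$. ∎

*Proof of Proposition 3.1.* The variables $F(\theta)$ and $G(\theta)$ depend on finitely many independent marks. Reveal these marks one at a time, as in the proof of the Efron–Stein inequality. The martingale increment of $F(\theta)$ at the mark $i$ has norm at most $\|F(\theta)-\mathbb E_iF(\theta)\|_2$, where $\mathbb E_i$ integrates out $H_i$. This is at most $\|\nabla_iF\|_2$, since $F(\theta(H^{i\to0}))$ does not depend on $H_i$. The same holds for $G$. By orthogonality of the increments, (11) and (12),
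$$|\mathrm{Cov}(f,g)|\le\sum_i\big(d_i(F)+e_i(F)\big)\big(d_i(G)+e_i(G)\big).\tag{13}$$

Lemmas 3.3 and 3.4, together with $\alpha_i\le1$, give
$$\sum_is_i^{-4}e^{s_i^2}e_i(F)^2\le C\sum_is_i^{-4}d_i(F)^2\le C\,\mathrm{Var}f .$$
Combining this with Lemma 3.3, we get
$$\sum_is_i^{-4}e^{(1-\alpha_i)s_i^2}\big(d_i(F)+e_i(F)\big)^2\le C\,\mathrm{Var}f .$$
The same estimate holds for $G$ and $g$, with $\beta_i$ in place of $\alpha_i$.

Since $\alpha_i+\beta_i\le1$, the geometric mean of the two weights is at least $s_i^{-4}e^{s_i^2/2}$. Cauchy–Schwarz in (13) now gives
$$|\mathrm{Cov}(f,g)|\le C\sup_{j\text{ far}}\big(s_j^4e^{-s_j^2/2}\big)\sqrt{\mathrm{Var}f\;\mathrm{Var}g}.$$
Bounded functions are dense in $L^2$, so this is the required bound. Nothing in the argument depends on which levels are present. ∎

## Appendix A. A Bessel inequality for shifted step functions

**Proposition A.1.** *For each $j$, let $\mathcal U_j\subset\mathbb Z$ be a set whose points are at mutual distance at least $L_j$. Then, for every $v\in\ell^2(\mathbb Z)$,*
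$$\sum_j\sum_{u\in\mathcal U_j}\langle\psi_{j,u},v\rangle^2\le11|v|^2,\qquad\sum_j\frac1{L_j}\sum_{u\in\mathbb Z}\langle\psi_{j,u},v\rangle^2\le11|v|^2 .$$

*Proof.* Consider the Gram matrix of the vectors $\psi_{j,u}$ with $u\in\mathcal U_j$. Vectors of the same level are orthonormal. For $j<l$,
$$|\langle\psi_{j,u},\psi_{l,w}\rangle|\le\|\psi_{j,u}\|_{\ell^1}\|\psi_{l,w}\|_{\ell^\infty}\le2\sqrt{n_j/n_l}\le2\cdot2^{-(l-j)} .$$
The entries of $\psi_{j,u}$ sum to zero. So this product vanishes unless the support of $\psi_{j,u}$ straddles one of the three jumps of $\psi_{l,w}$. For fixed $(l,w)$, this happens for at most three $u\in\mathcal U_j$. For fixed $(j,u)$, the supports meet for at most two $w\in\mathcal U_l$.

Every row of the Gram matrix therefore has absolute sum at most $1+6+4=11$. This bounds its operator norm and proves the first inequality. The second follows by taking $\mathcal U_j=w_j+L_j\mathbb Z$ and averaging over independent uniform $w_j\in[L_j]$. ∎
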